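# Universal central extensions of root-graded Lie algebras: a short proof and a correction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Welte's thesis describes universal central extensions of root-graded Lie algebras over a commutative ring. It gives their support in general, their structure in types A and C, and central closedness in the octonion and Albert cases. We give a short proof by simplifying the standard presentation one degree at a time. One lemma handles degree zero in both types. The thesis's formula for the degenerate components in type $A_2$ is false for general alternative algebras. We prove the correct formula and give a counterexample to the printed one.

## 1. The theorem

### Notation

Let $k$ be a commutative unital ring. A Lie $k$-algebra $L$ acts on $\Lambda^2L$ by $x\cdot(y\wedge z)=[x,y]\wedge z+y\wedge[x,z]$. Put $\partial(y\wedge z)=[y,z]$, and let $U$ be $\Lambda^2L$ modulo the relations
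$$x\cdot\xi=x\wedge\partial\xi\qquad(x\in L,\ \xi\in\Lambda^2L).\tag{1}$$
For $\xi=y\wedge z$, this says $[x,y]\wedge z+[y,z]\wedge x+[z,x]\wedge y=0$. Write $\langle x,y\rangle$ for the class of $x\wedge y$.

The action, the map $\partial$ and any grading of $L$ pass to $U$. If $L$ is perfect, then $\partial:U\to L$, with bracket $[\xi,\eta]=\langle\partial\xi,\partial\eta\rangle$, is the universal central extension [vdK, N2]. Put $K=\ker\partial\subset U$. A perfect $L$ is *centrally closed* if $K=0$.

Let $R$ be an irreducible reduced locally finite root system, with $0\notin R$. The algebra $L$ is *$R$-graded* if:

- $L=L_0\oplus\bigoplus_{\alpha\in R}L_\alpha$ is graded by the root lattice;
- $L_0=\sum_\alpha[L_\alpha,L_{-\alpha}]$;
- each $[L_\alpha,L_{-\alpha}]$ contains an element $h_\alpha$ acting on every $L_\gamma$ by $\alpha^\vee(\gamma)$.

Put $n_\gamma=\gcd\{\alpha^\vee(\gamma):\alpha\in R\}$. A *degenerate sum* is a sum $\gamma$ of two linearly independent roots with $n_\gamma>1$. Type C includes $A_1$ and $B_2$.

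For a unital algebra $A$, put $(a,b,c)=(ab)c-a(bc)$ and $\ell_a(b)=ab$. Define the $k$-modules
$$A_p=A\big/\big(pA+\operatorname{span}\{a(bc)-b(ac)\}\big),$$
$$A*A=(A\otimes A)\big/\operatorname{span}\{a\otimes b+b\otimes a,\ \ ab\otimes c+bc\otimes a+ca\otimes b\}.$$
If $A$ is associative, then $A_p$ is the commutative ring $A/(pA+[A,A]A)$. The relations of $A*A$ give
$$(ea)*b-a*(be)=e*(ab),\qquad\text{and hence}\qquad 1*A=0.\tag{2}$$

TKK denotes the Tits–Kantor–Koecher algebra. Octonion and Albert algebras are the algebras that become the split ones after a faithfully flat base change.

### Statement

**Theorem.**

**(I) Support.** Let $L$ be $R$-graded, with $\frac12\in k$ if $R$ has type C. Then $L$ is perfect and $U_\gamma\to L_\gamma$ is bijective for $\gamma\in R$. If $\gamma\notin R\cup\{0\}$ and $U_\gamma\ne0$, then $\gamma$ is a degenerate sum, $n_\gamma\in\{2,3\}$ and $n_\gamma U_\gamma=0$. The same holds for every perfect graded central extension in place of $U$.

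**(II) Type A.** Let $I\ni1$ be a set of cardinality $n\ge3$, possibly infinite. Let $D$ be a unital alternative algebra, associative if $n\geq4$. Let $L=L_I(D)$ be the TKK algebra of the Jordan pair of rows and columns over $D$ indexed by $I\setminus\{1\}$. Write $e_{ij}(D)$ for its root spaces.

(a) $U_0$ is presented by bilinear symbols $H(a,b)$ and linear symbols $t_j(c)$, for $j\in I$, with relations
$$t_1=0,\quad H(a,b)=-H(b,a),\quad H(ab,c)+H(bc,a)+H(ca,b)=\sum_jt_j\big((a,b,c)\big).\tag{3}$$
Here $\langle e_{ij}(a),e_{ji}(b)\rangle=H(a,b)+t_j(ba)-t_i(ab)$.

(b) The element $\sum_rH(a_r,b_r)+\sum_{j\ne1}t_j(c_j)$ lies in $K$ if and only if all $c_j$ equal one element $c$ and
$$nc+\sum_r[a_r,b_r]=0,\qquad [c,x]+\sum_r(a_r,b_r,x)=0\quad\text{for all }x\in D.\tag{4}$$
For infinite $n$, read $c=0$ and $nc=0$.

(c) For $n\geq5$ there are no degenerate sums. For $n=4$ there are six, each with $U_\gamma\cong D_2$. For $n=3$ there are six, namely $\pm\gamma$ with $\gamma=2\varepsilon_i-\varepsilon_j-\varepsilon_l$, and
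$$U_\gamma\cong D_3,\qquad U_{-\gamma}\cong(D^{\rm op})_3.$$
These isomorphisms send the symbol of two root elements with coordinates $a,b$ to the class of $\pm ab$.

**(III) Type C.** Let $\frac12\in k$, let $J$ be a unital Jordan algebra, and let $L=\mathrm{TKK}(J)=(\mathfrak{sl}_2\otimes J)\oplus[\ell_J,\ell_J]$. Then
$$U=(\mathfrak{sl}_2\otimes J)\oplus(J*J),\qquad\langle x\otimes a,y\otimes b\rangle=[x,y]\otimes ab+\operatorname{tr}(xy)\,a*b,$$
and $K=\{\sum a_r*b_r:\sum[\ell_{a_r},\ell_{b_r}]=0\}$.

**(IV) Exceptional cases.**

(a) Let $O$ be an octonion algebra. If $k$ has no 3-torsion, then $L_{\{1,2,3\}}(O)$ is centrally closed. If $\frac13\in k$, the standard derivations give an isomorphism $O*O\cong\operatorname{Der}O$.

(b) Let $J$ be an Albert algebra and $\frac16\in k$. Then $a*b\mapsto[\ell_a,\ell_b]$ is an isomorphism $J*J\cong\operatorname{Der}J$, and $\mathrm{TKK}(J)$ is centrally closed.

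The module $A*A$ commutes with every base change. Hence so do the two derivation algebras in (IV), and their geometric fibres have types $G_2$ and $F_4$.

### Previous results

Van der Kallen [vdK] treated Chevalley algebras over rings and introduced degenerate sums. Allison, Benkart and Gao [ABG] treated root-graded algebras in characteristic zero.

For associative $D$, the case $n\ge5$ is due to Kassel and Loday [KL]. The cases $n=3,4$ are due to Gao and Shang [GS], for $D$ with a basis containing $1$. Alternative coordinates over fields appear in [BGKN].

Versions of (III), with restrictions on the base ring, appear in [AG, BS, CS]. Loos, Petersson and Racine [LPR] proved that all derivations of $O$ are standard when $\frac13\in k$. The statement over rings is Welte's [W, §5.2 and Chapter 6], apart from the changes listed next.

### What is new

The proofs in [GS, W, CS] construct a candidate extension, check cocycle or Jacobi identities, and then identify the candidate with the universal one. We instead simplify the presentation (1) by reversible steps.

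1. One lemma handles degree zero in types A and C. It replaces the Steinberg and universal TKK constructions, the analysis of grids, and the calculations with identities of degree four.
2. Each degenerate component is a module of coinvariants, determined by a few relations in three variables.
3. An explicit inverse settles the Albert case, without triality or the central closedness of $\mathfrak{so}_8$. For octonions, central closedness needs only the absence of 3-torsion, rather than $\frac13\in k$.
4. **For $n=3$, part (II)(c) corrects [W, §6.3.1].** The two formulas agree when $D$ is associative or $\frac13\in k$. Section 7 shows that the printed formula is false in general.

The proof of (I) streamlines the weight argument of [vdK, W]. Beyond the universality of $U$, we use only the TKK construction and basic facts about root systems and the coordinate algebras.

Two smaller discrepancies with [W] should be noted. The skew relation in (3) is misprinted in the statement there. Also, its introduction attributes simple connectedness to the inner derivation algebra of an Albert algebra, whereas the result proved there, and here, concerns $\mathrm{TKK}(J)$.

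## 2. The support: proof of (I)

Outside type C, for every root $\alpha$ there is a root $\beta$ with $\beta^\vee(\alpha)=1$. Indeed, by the classification [LN], $\alpha$ lies in a subsystem $A_2$ unless it is a short root $\pm\varepsilon_i$ in type B. In that case take $\beta=\alpha+\varepsilon_j$.

In type C, $\alpha^\vee(\alpha)=2$ is a unit. So in all cases some $h_\beta$ acts invertibly on $L_\alpha$, and $L$ is perfect.

The element $h_\beta$ acts on $U_\gamma$ by $\beta^\vee(\gamma)$, and it kills $K$ by (1). Therefore
$$n_\gamma K_\gamma=0.$$
This proves the assertion for roots.

Now let $\gamma\notin R\cup\{0\}$. Then $U_\gamma=K_\gamma$ is spanned by the $\langle L_\alpha,L_\beta\rangle$ with $\alpha,\beta\in R$ and $\alpha+\beta=\gamma$.

Suppose that some such pair is independent, with $\beta$ no shorter than $\alpha$. Then $\beta^\vee(\gamma)\in\{1,2,3\}$, which gives the assertion.

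Otherwise, either $U_\gamma=0$ or $\gamma=2\alpha$ and $U_\gamma=\langle L_\alpha,L_\alpha\rangle$. In type C this module is killed by the unit $\alpha^\vee(\gamma)=4$. In the other types, choose $\beta$ with $\beta^\vee(\alpha)=1$. The Jacobi identity gives
$$L_\alpha=[h_\beta,L_\alpha]\subset[L_\beta,L_{\alpha-\beta}]+[L_{-\beta},L_{\alpha+\beta}].$$
So $L_\alpha$ is spanned by brackets $[x,y]$ in which neither degree is proportional to $\alpha$. For $z\in L_\alpha$,
$$\langle[x,y],z\rangle=\langle x,[y,z]\rangle-\langle y,[x,z]\rangle=0,$$
because $\gamma$ is not a sum of two independent roots. Thus $U_\gamma=0$.

Finally, every perfect graded central extension is a graded quotient of $U$: send $\langle x,y\rangle$ to the bracket of lifts of $x$ and $y$. ∎

## 3. Degree zero

Let $L$ be graded by any abelian group, with $L_0=\sum_{\alpha\ne0}[L_\alpha,L_{-\alpha}]$. Put $N=\bigoplus_{\alpha\ne0}L_\alpha$. A *triangle relation* is a relation
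$$[x,y]\wedge z+[y,z]\wedge x+[z,x]\wedge y=0$$
in which $x,y,z$ have nonzero degrees with sum zero.

Let $W$ be $(\Lambda^2N)_0$ modulo the triangle relations. It is an $L_0$-module, and $\partial:W\to L_0$ is equivariant and onto. Put $q(w)=\partial w\cdot w$.

**Lemma 1.**

(a) $U_0=W/\operatorname{span}q(W)$.

(b) Suppose that each $L_\alpha$ with $\alpha\neq0$ is spanned by brackets of elements whose degrees lie outside $\{0,\pm\alpha\}$. Then $q$ is additive and $2q=0$. Hence $U_0=W$ if $\frac12\in k$, or if $q(x\wedge y)=0$ for all $x\in L_\alpha$, $y\in L_{-\alpha}$, $\alpha\ne0$.

The quotient in (a) is the device of [BS]. Part (b) is what removes the calculations.

*Proof.* (a) Call the quotient $\overline W$. By (1), $h\cdot w=\langle h,\partial w\rangle$ in $U$. So there is a natural map $\overline W\to U_0$, and it is onto.

In $\overline W$ we have $\partial w\cdot w'=-\partial w'\cdot w$. This element therefore depends only on $\partial w$ and $\partial w'$, and it is alternating in them. Thus the rule $h\wedge\partial w\mapsto h\cdot w$ extends the projection $(\Lambda^2N)_0\to\overline W$ to a map
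$$\psi:(\Lambda^2L)_0=(\Lambda^2N)_0\oplus\Lambda^2L_0\to\overline W.$$

Every homogeneous relation (1) of degree zero is a triangle relation or can be written with $x=h\in L_0$. For $\xi\in(\Lambda^2N)_0$, the map $\psi$ respects the latter by definition. For $\xi=h'\wedge\partial w$,
$$\psi(h\cdot\xi)=[h,h']\cdot w+h'\cdot h\cdot w=h\cdot h'\cdot w=\psi(h\wedge\partial\xi).$$
So $\psi$ induces the inverse map.

(b) Put $P(w,w')=\partial w\cdot w'+\partial w'\cdot w$, and let $W_\alpha$ be the image of $L_\alpha\wedge L_{-\alpha}$ in $W$. Take $x\in L_\alpha$, $y\in L_{-\alpha}$ and $\xi\in L_\beta\wedge L_{-\beta}$, where $\alpha\neq0$ and $\beta\notin\{0,\pm\alpha\}$.

All factors in $y\cdot\xi$ have nonzero degree. So the triangle relations, in the form (1), give $x\cdot y\cdot\xi=x\wedge[y,\partial\xi]$ in $W$. Exchange $x$ and $y$ and subtract:
$$[x,y]\cdot\xi=x\wedge[y,\partial\xi]-y\wedge[x,\partial\xi]=-\partial\xi\cdot(x\wedge y).$$
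Thus $P(W_\alpha,W_\beta)=0$ for $\beta\ne\pm\alpha$.

By the hypothesis and the triangle relations, $W_\alpha\subset\sum_{\beta\ne\pm\alpha}W_\beta$. Hence $P=0$ identically. So $q$ is additive and $2q(w)=P(w,w)=0$. ∎

For the 3-grading of the TKK algebra of a Jordan pair $V$, there are no triangles. Part (a) then also gives Welte's identification of the degree-zero part with $(V^+\otimes V^-)/\operatorname{span}\{\partial w\cdot w\}$.

## 4. Type A: proof of (II)

### 4.1 The algebra

By definition, $L$ is spanned by the rows $e_{1j}(a)$, the columns $e_{j1}(a)$ and their brackets. The span of the brackets acts faithfully on rows and columns. For rows $x,z$ and columns $y,u$,
$$[[x,y],z]=x(yz)+z(yx),\qquad[[y,x],u]=(yx)u+(ux)y.$$
For distinct $i,j\neq1$, the bracket $[e_{i1}(a),e_{1j}(b)]$ therefore acts as commutation with the matrix $abE_{ij}$. Call it $e_{ij}(ab)$. The Jacobi identity now gives the usual relations (see [N1]):
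$$[e_{ij}(a),e_{jl}(b)]=e_{il}(ab)\quad(i\ne l),\qquad[e_{ij}(a),e_{lm}(b)]=0\quad(j\ne l,\ i\ne m).$$

Let $h=[e_{ij}(a),e_{ji}(b)]$. It commutes with $e_{lm}(D)$ for $l,m\notin\{i,j\}$. For $l\notin\{i,j\}$ it acts by
$$e_{il}(x)\mapsto e_{il}(a(bx)),\quad e_{lj}(x)\mapsto e_{lj}((xb)a),\quad e_{ij}(x)\mapsto e_{ij}(a(bx)+x(ba)).\tag{5}$$
For the last formula use $e_{ij}(x)=[e_{il}(x),e_{lj}(1)]$. The remaining cases follow from $h=-[e_{ji}(b),e_{ij}(a)]$.

In particular, $d_{ij}(c)=[e_{ij}(1),e_{ji}(c)]$ acts as commutation with $c(E_{ii}-E_{jj})$. So $L$ is root-graded. The $d_{ij}(c)$ generate the Lie algebra $L_0$, because
$$[d_{il}(a),d_{ij}(b)]=[e_{ij}(a),e_{ji}(b)]-d_{ij}(ba).$$

### 4.2 Proof of (a)

The module $W$ has bilinear generators $h_{ij}(a,b)=e_{ij}(a)\wedge e_{ji}(b)$. Its relations, for distinct $i,j,l$, are
$$h_{ij}(a,b)=-h_{ji}(b,a),\qquad h_{il}(ab,c)=h_{ij}(a,bc)+h_{jl}(b,ca).\tag{6}$$

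We change variables as in [KL]. Put $t_1=0$ and $t_j(c)=h_{1j}(1,c)$. The second relation with $a=b=1$ gives $h_{ij}(1,c)=t_j(c)-t_i(c)$ for all $i\ne j$. Put
$$H_{ij}(a,b)=h_{ij}(a,b)-t_j(ba)+t_i(ab).$$
The second relation says $H_{il}=H_{jl}$ when $a=1$, and $H_{il}=H_{ij}$ when $b=1$. So all $H_{ij}$ equal one map $H$, and
$$h_{ij}(a,b)=H(a,b)+t_j(ba)-t_i(ab).\tag{7}$$

Since the associator is alternating, substituting (7) turns (6) into exactly (3). The substitution is invertible, because (3) implies $H(1,c)=0$. Thus (3) presents $W$.

Lemma 1(b) applies, since $e_{ij}(x)=[e_{il}(x),e_{lj}(1)]$. By Artin's theorem, $a$ and $b$ generate an associative algebra. So (5), (7) and (3) give
$$\begin{aligned}q(h_{ij}(a,b))&=2h_{ij}(aba,b)-2h_{ij}(a,bab)\\&=2H(aba,b)+2H(bab,a)=-2H(ab,ab)=0.\end{aligned}$$
Hence $U_0=W$. ∎

### 4.3 Proof of (b)

Let $w$ be the given element. Put $\sigma=\sum_r[a_r,b_r]+\sum_jc_j$ and $F(x)=\sum_r(a_r,b_r,x)$. To compute the action on $e_{1l}$ and $e_{l1}$, write $H=H_{1j}$ with $j\ne l$. By (5),
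$$[\partial w,e_{1l}(x)]=e_{1l}(\sigma x+xc_l-F(x)),$$
$$[\partial w,e_{l1}(x)]=-e_{l1}(x\sigma+c_lx+F(x)).$$
By faithfulness, $w\in K$ exactly when these all vanish. At $x=1$ this says $c_l=-\sigma$ for every $l$. That is, the $c_l$ are equal and the first equation in (4) holds. Both conditions then become the second equation in (4). ∎

### 4.4 Proof of (c)

Here $n_\gamma$ is the gcd of the differences of the coordinates of $\gamma$. A sum of two independent roots is a root, or $\pm(2\varepsilon_i-\varepsilon_j-\varepsilon_l)$, or $\varepsilon_i+\varepsilon_j-\varepsilon_l-\varepsilon_m$. It has $n_\gamma=1$ if any coordinate is zero. This gives the lists of degenerate sums.

The elements $-e_{ji}(a)$ satisfy the relations of §4.1 for $D^{\rm op}$. So it suffices to treat
$$\gamma=2\varepsilon_1-\varepsilon_2-\varepsilon_3\quad(n=3),\qquad\gamma=\varepsilon_1+\varepsilon_2-\varepsilon_3-\varepsilon_4\quad(n=4).$$

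Grade $L=L^{-1}\oplus L^0\oplus L^1$ by the first coordinate when $n=3$, and by the sum of the first two when $n=4$. Then $\gamma$ has degree 2. The only pair of degrees with sum 2 is $(1,1)$, and the only triple is $(0,1,1)$. By (1),
$$U_\gamma=\big(\Lambda^2L^1\,/\,L^0\cdot\Lambda^2L^1\big)_\gamma.$$
To form this quotient it suffices to act by Lie generators of $L^0$. We use the $d_{ij}(c)$ and those $e_{ij}(c)$ that lie in $L^0$.

**The case $n=3$.** The generators are $f(a,b)=\langle e_{12}(a),e_{13}(b)\rangle$. All $d_{ij}(c)$ are combinations of $d_{12}(c)$ and $d_{23}(c)$. Acting by $e_{23}(c)$, $e_{32}(c)$, $d_{23}(c)$ and $d_{12}(c)$ gives the complete list of relations:
$$f(a,bc)=f(b,ac),\qquad f(ac,b)=f(bc,a),$$
$$f(ac,b)=f(a,bc),\qquad f(ca+ac,b)+f(a,cb)=0.$$

The first relation makes $f$ symmetric (take $c=1$), and so it implies the second and third. Taking $b=1$ shows that it is equivalent to
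$$f(a,b)=\tau(ab),\qquad\tau(a(bc))=\tau(b(ac)),$$
where $\tau=f(1,\cdot)$.

By the alternative law, $(ca+ac)b=c(ab)+a(cb)$. The fourth relation therefore reads $3\tau(a(cb))=0$, that is, $3\tau=0$. Hence $U_\gamma=D_3$.

**The case $n=4$.** The generators are $f(a,b)=\langle e_{13}(a),e_{24}(b)\rangle$ and $g(a,b)=\langle e_{14}(a),e_{23}(b)\rangle$. Acting by $e_{21}(c)$, $e_{12}(c)$, $e_{43}(c)$ and $e_{34}(c)$ gives
$$f(a,cb)=g(b,ca),\qquad f(ca,b)=g(cb,a),$$
$$f(ac,b)=-g(a,bc),\qquad f(a,bc)=-g(ac,b).$$

The first relation gives $g(b,a)=f(a,b)$, and then $f(a,cb)=f(ca,b)$. So, with $\tau=f(1,\cdot)$, we have $\tau(acb)=\tau(cab)$ and $f(a,b)=g(a,b)=\tau(ab)$. The third relation gives $2\tau=0$.

Conversely, $f(a,b)=g(a,b)=ab$ satisfies all four relations in the commutative ring $D_2$. It also satisfies the relations coming from $d_{ij}(c)$. Indeed, that element multiplies $ab$ by $c$ times the even integer $(\varepsilon_i-\varepsilon_j)^\vee(\gamma)$. Hence $U_\gamma=D_2$. ∎

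## 5. Type C

### 5.1 Proof of (III)

In Tits's form of $\mathrm{TKK}(J)$, derivations act on the factor $J$, and
$$[x\otimes a,y\otimes b]=[x,y]\otimes ab+2\operatorname{tr}(xy)[\ell_a,\ell_b].$$
This algebra is $A_1$-graded, with root spaces $E_{12}\otimes J$ and $E_{21}\otimes J$.

That grading has no triangles, so we use a second one, familiar from Steinberg unitary algebras [AG]. Put
$$u_1=E_{11}-E_{22},\qquad u_2=E_{12}+E_{21},\qquad u_3=u_1u_2,\qquad\kappa_i=\operatorname{tr}(u_i^2)=\pm2.$$
For cyclic $(i,j,l)$ we have $[u_i,u_j]=-4\kappa_l^{-1}u_l$ and $\operatorname{tr}(u_iu_j)=0$. Thus $L^{(0)}=[\ell_J,\ell_J]$ and $L^{(i)}=u_i\otimes J$ define a grading by the Klein four-group. It satisfies the hypothesis of Lemma 1(b).

By (I), $K$ lies in the zero component of the $A_1$-grading of $U$. That component is contained in $U^{(0)}\oplus U^{(1)}$. Conjugation by $u_1+u_2$ induces an automorphism of $L$ exchanging $L^{(1)}$ and $L^{(2)}$. So also $K\subset U^{(0)}\oplus U^{(2)}$. Hence $K\subset U^{(0)}$, and $U^{(i)}\cong L^{(i)}$ for $i\ne0$.

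By Lemma 1, $U^{(0)}$ is presented by the alternating symbols $g_i(a,b)=\kappa_i^{-1}\langle u_i\otimes a,u_i\otimes b\rangle$ and the triangle relations
$$g_3(ab,c)+g_1(bc,a)+g_2(ca,b)=0.$$
For $a=1$ this gives $g_2(b,c)-g_3(b,c)=g_1(bc,1)$. The left side is skew and the right side is symmetric, so both vanish. By cyclic symmetry $g_1=g_2=g_3$.

What remains is the presentation of $J*J$, with $\partial(a*b)=2[\ell_a,\ell_b]$. ∎

### 5.2 Hermitian matrices

Formula (7) also yields the explicit kernel computed in [W, §6.5], up to the sign convention for $c$. This subsection is not used later.

Let $D$ be unital associative with involution, $\frac12\in k$ and $3\le n<\infty$. Let $J$ be the Jordan algebra of hermitian $n\times n$ matrices, and put $a[ij]=aE_{ij}+\bar aE_{ji}$. The elements $h_{ij}(a,b)=a[ij]*b[ji]$ satisfy (6), so they define $H$ and $t_j$ satisfying (7).

**Corollary.** $K$ consists of the elements $\sum_rH(a_r,b_r)+\sum_{j\ne1}t_j(c)$ such that $c=-\bar c$ is central and $2nc+s-\bar s=0$, where $s=\sum_r[a_r,b_r]$.

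*Proof.* Put $\varphi(X*Y)=XY-YX$, using the matrix product. We have $[\ell_X,\ell_Y]=\frac14\operatorname{ad}\varphi(X*Y)$, and $J$ generates $M_n(D)$. So $w\in K$ exactly when $\varphi(w)$ is a central scalar matrix.

Apply (2) with $e=E_{ii}$, which acts on each Peirce space $J_{pq}$ by $0$, $\frac12$ or $1$. We obtain three facts:

- the $*$-product of two different Peirce spaces lies in $\sum_iE_{ii}*J$;
- $J_{pp}*J_{qq}=0$ for $p\ne q$;
- $E_{ii}*J_{pq}=0$ if $p=q$ or $i\notin\{p,q\}$ (take $b=E_{pp}$).

For $d=\bar d$, the Jordan product of $d[pq]$ and $1[pq]$ is $dE_{pp}+dE_{qq}$. The cyclic relation therefore gives $J_{pp}*J_{pp}\subset J_{pq}*J_{pq}$. Since $1*J=0$, it follows that $J*J$ is spanned by the $h_{ij}(a,b)$ and the $E_{ii}*a[ij]$ with $i<j$.

The matrices $\varphi(h_{ij}(a,b))$ are diagonal, while $\varphi(E_{ii}*a[ij])=aE_{ij}-\bar aE_{ji}$. So every $w\in K$ has the form $\sum H(a_r,b_r)+\sum t_j(c_j)$. We may take the $c_j$ skew, since $t_j(\bar c)=h_{j1}(1,c)=-t_j(c)$. Then
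$$\varphi(w)=(s-\bar s)E_{11}+\sum_j2c_j(E_{11}-E_{jj}),$$
and the criterion follows. ∎

## 6. The exceptional cases: proof of (IV)

The modules $A*A$, $A_3$ and the module presented by (3) commute with base change. Conditions (4) persist under base change. Absence of 3-torsion persists under flat base change.

Octonion and Albert algebras are finitely generated projective. So $\operatorname{Der}A$, which is the kernel of a map $\operatorname{End}A\to\operatorname{Hom}(A\otimes A,A)$, commutes with flat base change. By faithful flatness we may therefore assume that the algebras are split.

### 6.1 Octonions

As in [LPR, W], use the Peirce decomposition $O=ke\oplus ke'\oplus M\oplus M'$, where $e+e'=1$. The space $M=eOe'$ has a basis $x_1,x_2,x_3$, and $M'=e'Oe$ has a basis $y_1,y_2,y_3$. Multiplication is alternating on $M$ and on $M'$, and
$$x_iy_j=-\delta_{ij}e,\qquad y_jx_i=-\delta_{ij}e',$$
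$$x_ix_j=y_l,\qquad y_iy_j=x_l\qquad\text{for cyclic }(i,j,l).$$
In particular, $(x_i,y_j,e)=0$ and $(x_i,y_j,x_l)=\delta_{jl}x_i-\delta_{ij}x_l$.

**Central closedness.** The span of the elements $a(bc)-b(ac)$ contains all commutators, and hence $M$, $M'$ and $e'-e$. It also contains $x_1(x_2x_3)-x_2(x_1x_3)=-2e$. So $O_3=0$. Since $O\cong O^{\rm op}$, parts (I) and (II)(c) give $K\subset U_0$.

By (2), $e*e=e*e'=e'*e'=0$. By (2) and skew-symmetry, the $*$-product of two Peirce spaces lies in $e*O$, except possibly for $M*M'$. The cyclic relation for $x_1,x_2,x_3$ gives $\sum_ix_i*y_i=0$.

The relations (3) agree with those of $O*O$ up to terms $t_2(c)+t_3(c)$. So every $w\in K$ can be written as
$$w=H(e,m)+\sum\lambda_{ij}H(x_i,y_j)+t_2(c)+t_3(c),\qquad m\in M\oplus M',\quad\lambda_{33}=0.$$
Now apply (4).

- The second equation at $x=e$ gives $[c,e]=0$. So $c=\mu e+\mu'e'$.
- The first equation then gives $[e,m]=0$. So $m=0$.
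- The second equation on $M$ says that $\lambda$ is the scalar matrix $\operatorname{tr}\lambda-\mu+\mu'$. Since $\lambda_{33}=0$, we get $\lambda=0$.

The first equation now reads $3c=0$. Thus $c=0$ and $w=0$.

**Derivations.** Assume $\frac13\in k$. The standard derivations
$$\Delta_{a,b}(x)=[[a,b],x]-3(a,b,x)$$
are skew in $a,b$ and satisfy $\Delta_{ab,c}+\Delta_{bc,a}+\Delta_{ca,b}=0$ [S, Chapter III; LPR]. So they define a map $O*O\to\operatorname{Der}O$.

If $\sum\Delta_{a_r,b_r}=0$, then (4) holds with $c=-\frac13\sum[a_r,b_r]$. The corresponding element of $K$ is zero. Setting all $t_j=0$ in (3) gives $\sum a_r*b_r=0$. The map is therefore injective.

Let $\Delta$ be any derivation. From $e^2=e$ we get $m=\Delta e\in M\oplus M'$. Since $\Delta_{e,m}(e)=-m$, we may assume $\Delta e=0$. Then $\Delta$ preserves $M$. Its matrix $\lambda$ on $M$ has trace zero, as one sees by applying $\Delta$ to $(x_1x_2)x_3=-e'$.

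We have $\Delta_{x_i,y_j}(x_l)=\delta_{ij}x_l-3\delta_{jl}x_i$. So $\Delta$ agrees with $-\frac13\sum\lambda_{ij}\Delta_{x_i,y_j}$ on $M$, which generates $O$. The map is therefore onto. ∎

### 6.2 Albert algebras

Let $J$ be the algebra of hermitian $3\times3$ matrices over the split octonions, and let $T$ be the matrix trace. The form $T(ab)$ is symmetric and unimodular, and $T((ab)c)=T(a(bc))$. We first show that
$$\operatorname{tr}(\ell_a\ell_b)=3T(ab)+2T(a)T(b).\tag{8}$$

The diagonal and the three off-diagonal Peirce spaces form a grading by the Klein four-group. So they are mutually orthogonal for both sides of (8), and it suffices to take $a=b$ in one of them.

- For $a=\operatorname{diag}(\xi_1,\xi_2,\xi_3)$, the left side is $\sum\xi_i^2+2\sum_{i<j}(\xi_i+\xi_j)^2=3\sum\xi_i^2+2(\sum\xi_i)^2$.
- For $a=xE_{ij}+\bar xE_{ji}$, put $\nu=x\bar x$. The operator $\ell_a^2$ has trace $\nu$ on the diagonal. On $J_{ij}$ it is $b\mapsto\frac12T(ab)a$, with trace $\nu$. On the other 16 dimensions it is $\nu/4$. The total is $6\nu=3T(a^2)$.

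This proves (8).

We now use a Casimir argument. Choose bases $v_i$ and $v^i$ that are dual for $T(ab)$, and define
$$\delta(a*b)=[\ell_a,\ell_b],\qquad S(F)=\sum_iF(v_i)*v^i\quad(F\in\operatorname{End}J).$$
We show that $\frac13S$ inverts $\delta:J*J\to\operatorname{Der}J$.

Sum the cyclic relations for $(a,bv_i,v^i)$ over $i$, using $\sum v_i\otimes av^i=\sum av_i\otimes v^i$. This gives
$$S([\ell_a,\ell_b])=a*\sum_i(bv_i)v^i.$$
The last sum pairs with $z\in J$ to give $\operatorname{tr}(\ell_z\ell_b)$. By (8) it equals $3b+2T(b)1$. Since $a*1=0$, we obtain $S\delta=3$.

Conversely, associativity of $T$ gives $T(([\ell_x,\ell_y]a)b)=T(([\ell_a,\ell_b]x)y)$. For a derivation $\Delta$ we have $[\Delta,\ell_a]=\ell_{\Delta a}$. Hence
$$T\big((\delta S(\Delta)a)\,b\big)=\operatorname{tr}([\ell_a,\ell_b]\Delta)=\operatorname{tr}(\ell_{\Delta a}\ell_b)=3T((\Delta a)b)+2T(\Delta a)T(b).$$
At $b=1$ the second expression is zero, so $9T(\Delta a)=0$. It follows that $\delta S(\Delta)=3\Delta$.

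Thus $\delta$ is an isomorphism, and $K=0$ by (III). This completes the proof of the theorem. ∎

## 7. A counterexample to the printed $A_2$ formula

In [W, §6.3.1], each of the six degenerate components is asserted to be a quotient of $D$ by a submodule containing all commutators and all associators.

Let $k=\mathbb F_3$ and $V=k^3$. Define the trilinear form
$$B(x,y,w)=(x_1y_3+x_3y_1)w_2-(x_1y_2+x_2y_1)w_3.$$
Let $D=k1\oplus V\oplus(V\otimes V)\oplus kz$, graded in degrees $0,1,2,3$. For $x,y,w\in V$ put
$$xy=x\otimes y,\qquad x(y\otimes w)=(y\otimes w)x=B(x,y,w)z.$$
Products of degree greater than 3 are zero. The only homogeneous associators that can be nonzero are
$$(x,y,w)=\big(B(w,x,y)-B(x,y,w)\big)z=-\det(x,y,w)\,z,$$
where the last equality uses $2=-1$. So $D$ is a unital alternative algebra of dimension 14.

Its commutators span the three-dimensional space of skew tensors in $V\otimes V$, and its associators span $kz$. The printed formula therefore gives dimension at most 10.

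However, $B$ is symmetric in its first two arguments, so $x(yw)=y(xw)$ for $x,y,w\in V$. Thus the elements $a(bc)-b(ac)$ span only the commutators. By (II)(c),
$$\dim U_{2\varepsilon_1-\varepsilon_2-\varepsilon_3}=11.$$

The faulty step in [W] passes from the valid identity $f(a,bc)=f(ac,b)$ to $f(a,cb)=f(ac,b)$. The latter fails in this example.

## References

- **[ABG]** B. Allison, G. Benkart, Y. Gao, *Central extensions of Lie algebras graded by finite root systems*, Math. Ann. 316 (2000).
- **[AG]** B. Allison, Y. Gao, *Central quotients and coverings of Steinberg unitary Lie algebras*, Canad. J. Math. 48 (1996).
- **[BGKN]** S. Berman, Y. Gao, Y. Krylyuk, E. Neher, *The alternative torus and the structure of elliptic quasi-simple Lie algebras of type $A_2$*, Trans. Amer. Math. Soc. 347 (1995).
- **[BS]** G. Benkart, O. Smirnov, *Lie algebras graded by the root system $BC_1$*, J. Lie Theory 13 (2003).
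- **[CS]** D. Caveny, O. Smirnov, *Categories of Jordan structures and graded Lie algebras*, Comm. Algebra 42 (2014); arXiv:1106.2447.
- **[GS]** Y. Gao, S. Shang, *Universal coverings of Steinberg Lie algebras of small characteristic*, J. Algebra 311 (2007); arXiv:math/0512188.
- **[KL]** C. Kassel, J.-L. Loday, *Extensions centrales d'algèbres de Lie*, Ann. Inst. Fourier 32 (1982).
- **[LN]** O. Loos, E. Neher, *Locally finite root systems*, Mem. Amer. Math. Soc. 171 (2004).
- **[LPR]** O. Loos, H. Petersson, M. Racine, *Inner derivations of alternative algebras over commutative rings*, Algebra Number Theory 2 (2008).
- **[N1]** E. Neher, *Lie algebras graded by 3-graded root systems and Jordan pairs covered by grids*, Amer. J. Math. 118 (1996).
- **[N2]** E. Neher, *An introduction to universal central extensions of Lie superalgebras*, in *Groups, Rings, Lie and Hopf Algebras*, Kluwer, 2003.
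- **[S]** R. Schafer, *An Introduction to Nonassociative Algebras*, Academic Press, 1966.
- **[vdK]** W. van der Kallen, *Infinitesimally Central Extensions of Chevalley Groups*, Lecture Notes in Math. 356, Springer, 1973.
- **[W]** A. Welte, *Central Extensions of Graded Lie Algebras*, Ph.D. thesis, University of Ottawa, 2009; arXiv:1004.4404.
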